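\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\uv}{\mathbf{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\MSE}{\mathsf{M}}
\newcommand{\Bias}{\mathsf{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On the accuracy of randomized averaging algorithms\\ with time-correlated updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear consensus systems whose random updates are correlated in time and need not preserve the average, even in expectation. The updates are local functions of independent noise sources with summable $\psi$-mixing coefficients, such as ergodic finite Markov chains. Our main result is that, on every network, the variance of the consensus value is at most a locally determined constant times the largest expected weight of a node. This gives necessary and sufficient conditions for accuracy. The bias behaves differently. When the expected update is doubly stochastic, the mean square error is $O(1/N+\Psi^2/\lambda)$, where $N$ is the number of nodes, $\Psi$ measures the memory and $\lambda$ is the spectral gap; both terms are attained. Moreover, if packet losses have a nonzero correlation at any lag of two or more, then on some trees of bounded degree a bounded number of nodes dictates the outcome of Metropolis averaging. These results answer a question of Frasca and Hendrickx.
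\end{abstract}

\section{Introduction}

A network of $N$ sensors can estimate an unknown quantity by running a linear consensus iteration on its measurements. If communication is one-way or unreliable, the iteration does not conserve the average of the states, and its limit is a random weighted average of the measurements. The scheme is still useful if it is \emph{accurate}, meaning that the mean square distance between this limit and the true average vanishes as $N$ grows.

Frasca and Hendrickx~\cite{FH} proved that accuracy holds on every network under purely local conditions. Suppose that the update matrices are i.i.d., are doubly stochastic in expectation, and have diagonal entries bounded away from zero. If simultaneous updates are few or uncorrelated, then the mean square error is $O(1/N)$. Their paper closes with two problems. The first is to make precise their suggestion that the error is governed by the correlation among the updates over the whole history of the system. The second is to study the final value when the expected average is not preserved. The first problem matters in practice because channels lose packets in bursts~\cite{Gil}. We will see that it leads to the second: with memory, a doubly stochastic expected update no longer preserves the expected average.

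Convergence is well understood for updates with memory; see~\cite{TJ} for stationary ergodic updates and~\cite{XMX} for Markovian losses. Results on the limit value have relied on independence in time. In that case the variance can be expressed through an eigenvector of a matrix of size $N^2$~\cite{TJ}. Apart from~\cite{FH}, the result closest to our main theorem is due to Elboim, Peres and Peretz~\cite{EPP}. For the DeGroot dynamics with Poisson clocks and a self-confidence $\delta$, they bound the variance by $\pi_{\max}V_\pi(x(0))/\delta$, in the notation introduced below. The proofs in~\cite{FH,EPP} use that a fixed weighted average of the states is a martingale, which fails in the presence of memory. The weights of the limit value can also be seen as the law of a random walk in a dynamic random environment. Limit theorems for such walks on $\mathbb Z^d$ are given in~\cite{DL,BV}, and steady states of walks on temporal networks are studied in~\cite{SLAM}. We know of no earlier error bound for time-correlated updates that is uniform over networks.

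We show that the suggestion of~\cite{FH} is correct for the variance, and that no bound in terms of local quantities holds for the bias. More precisely:
\begin{enumerate}[i)]
\item The variance is at most a local constant times the largest expected weight of a node (Theorem~\ref{th:main}). The memory may be strong, and no average has to be preserved. Accuracy is therefore a property of the expected weights alone (Corollary~\ref{cor:criteria}).
\item If the expected update is doubly stochastic, the mean square error is $O(1/N+\Psi^2/\lambda)$ (Theorem~\ref{th:weak}), and this order is optimal (Proposition~\ref{prop:sharp}).
\item Arbitrarily weak memory can destroy accuracy completely, even with symmetric gains and with independent, identically distributed links (Theorem~\ref{th:collapse}). In particular, Metropolis averaging with two-state Markov losses is accurate on all graphs of bounded degree if and only if the losses are memoryless.
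\end{enumerate}

Several ingredients of the proofs come from earlier work. The idea of paying for the variance with the decrease of the disagreement is from~\cite{FH}. The weighted Lyapunov function of Lemma~\ref{lem:energy} is that of Touri and Nedi\'c~\cite{TN}. Resampling one source at a time follows Efron and Stein~\cite{ES} and Wu~\cite{Wu}. Lemma~\ref{lem:harnack} uses the fact that a walk inspects only a few independent sites per step, which is also exploited in~\cite{DL,BV}. The mechanism behind Theorem~\ref{th:collapse} is a ratchet effect in the sense of~\cite{Rei}.

\subsection*{Notation and preliminaries}
The set of nodes $I$ has $N\ge2$ elements. We write $\1$ for the all-ones vector, $\uv_i$ for the $i$-th unit vector and $^*$ for transposition. The \emph{Laplacian} with weights $a_{ij}\ge0$, $i\ne j$, has entries $L_{ij}=-a_{ij}$ and $L_{ii}=\sum_{j\neq i}a_{ij}$. Sums of weights always exclude the case $i=j$. Inequalities and absolute values of vectors and matrices are entrywise. For $y\in\mathbb R^I$ and a probability vector $\pi$, we set
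\[
\bar y=\frac1N\sum_iy_i,\qquad V(y)=\frac1N\sum_i(y_i-\bar y)^2,\qquad V_\pi(y)=\sum_i\pi_i(y_i-\pi^*y)^2,
\]
and $\pi_{\max}=\max_i\pi_i$. For a random variable $Y$, $\|Y\|_2=(\Exp Y^2)^{1/2}$.

\section{Problem statement and main result}

We consider the system
\begin{equation}\label{eq:system}
x(t+1)=A(t)x(t),\qquad A(t)=\mathrm{Id}-L(t),\qquad t\ge0,
\end{equation}
where $x(0)\in\mathbb R^I$ is given and $L(t)$ is a random Laplacian with weights $a_{ij}(t)$. The randomness comes from finitely many \emph{sources}. These are mutually independent stationary processes $(\theta_k(t))_{t\in\mathbb Z}$, $k=1,2,\dots$, with values in standard Borel spaces. A source may describe the state of a channel, of a node or of a scheduler. We denote expected weights by a hat, so that $\hat a_{ij}=\Exp a_{ij}(0)$.

\begin{assumption}\label{ass}
The following conditions hold.
\begin{enumerate}[(a)]
\item \emph{Locality.} We have $L(t)=\sum_SL^S(t)$, where $S$ runs over sets of at most $r$ sources, $r\ge1$. Each $L^S(t)$ is a Laplacian, with weights $a^S_{ij}(t)$, and is a fixed function of $(\theta_k(t))_{k\in S}$. For every source $k$, $\sum_{S\ni k}\tr L^S(t)\le\kappa$.
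\item \emph{Self-confidence.} There are constants $\beta_{iS}$ and $b<1$ such that $L^S_{ii}(t)\le\beta_{iS}$ and $\sum_S\beta_{iS}\le b$ for all $i$. We set $\delta=1-b$.
\item \emph{Summable memory.} There is a nonincreasing sequence $\psi(s)\geq 0$ with
\[\Psi:=\sum_{s\ge1}\psi(s)<\infty\]
and with the following property. For all $k$ and $s\ge1$, the law of $(\theta_k(u))_{u\ge s}$ given $(\theta_k(u))_{u\le0}$ almost surely has a density with values in $[1-\psi(s),1+\psi(s)]$ with respect to its unconditional law.
\item \emph{Connectivity.} The graph with edges $\{(i,j):\hat a_{ij}>0\}$ is strongly connected.
\end{enumerate}
\end{assumption}

Condition~(c) is $\psi$-mixing with summable coefficients. It holds for every irreducible aperiodic finite Markov chain and for every function of such a chain. By averaging, the density bounds remain true when one conditions on only a part of the past. Assumption~\ref{ass} is in force throughout the paper.

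Let $\Phi(s,t)=A(s-1)\cdots A(t)$, with $\Phi(t,t)=\mathrm{Id}$. By~\cite{TJ}, a stationary ergodic sequence of stochastic matrices with positive diagonals reaches consensus almost surely whenever its expected graph contains a directed spanning tree. Our sources are jointly mixing, so this result applies: $\Phi(s,t)\to\1w(t)^*$ as $s\to\infty$. The probability vector $w(t)$ is stationary in $t$, depends only on the sources at times $t,t+1,\dots$, and satisfies
\begin{equation}\label{eq:cocycle}
w(t)^*=w(s)^*\Phi(s,t),\qquad s\ge t.
\end{equation}
The consensus value is $x_\infty=w(0)^*x(0)$. Its mean is $\pi^*x(0)$, where
\[\pi:=\Exp w(0)\]
is the vector of \emph{expected weights}. In general $\pi$ is not an eigenvector of $\Exp A(0)$. Our estimates involve the constant
\[K:=(\e^r/\delta)^{2\Psi}.\]

\begin{theorem}[Variance bound]\label{th:main}
For every $x(0)\in\mathbb R^I$,
\[
\Var(x_\infty)\le\gamma\,\pi_{\max}\,V_\pi(x(0)),\qquad\text{where }\gamma=\frac{16\,r\,\kappa\,K^8}{\delta}.
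\]
\end{theorem}

The constant $\gamma$ depends neither on the size nor on the topology of the network. Without memory we have $K=1$. If in addition $\1^*\Exp L(0)=0$, then $\pi=\1/N$. Taking a single source, or one source per row, column or entry of $A(t)$, we then recover up to a numerical factor the bounds of~\cite{FH} on the limit value for limited or independent updates.

The proof needs two lemmas. Let $\F_t$ be generated by all sources at times $0,\dots,t-1$, so that $\F_0$ is trivial. Let $m$ be the number of lags $s$ with $\psi(s)>1/2$. Then $m\le2\Psi$, and $1-\psi(s)\ge\e^{-2\psi(s)}$ for $s>m$. Given $\F_t$ the sources are still independent, so their conditional densities multiply. In particular,
\begin{equation}\label{eq:weights}
\Exp[a^S_{ij}(t)\mid\F_t]\le K\hat a^S_{ij},\qquad
\Exp[a^S_{ij}(t+m)\mid\F_t]\ge\e^{-2r\Psi}\hat a^S_{ij}.
\end{equation}
The first lemma says that knowing the past of the entire network changes an expected weight by a bounded factor only.

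\begin{lemma}[Conditional weights]\label{lem:harnack}
For all $t\ge0$ and $i\in I$,
\[K^{-1}\pi_i\le\Exp[w_i(t)\mid\F_t]\le K\pi_i.\]
Moreover, $\pi_i>0$.
\end{lemma}
\begin{proof}
The matrix $A(u)$ is the sum of the nonnegative matrices $\diag(\beta_{iS})_{i\in I}-L^S(u)$ and of the constant nonnegative matrix $\diag(1-\sum_S\beta_{iS})_{i\in I}$. Each summand depends on at most $r$ sources. Fix $n\ge0$ and $T>t+n$, and expand $\Phi(T,t+n)$ by choosing one summand at each time. Let $W\ge0$ be an entry of one of the resulting products.

For each source $k$ that occurs in the product, let $u_k\ge t+n$ be the first time at which it occurs. Then $W$ is a function of the sequences $(\theta_k(u))_{u\ge u_k}$. Given $\F_t$, the $k$-th sequence has a density within $\psi(u_k-t+1)$ of $1$. At most $r$ sources share the same value of $u_k$. Therefore
\[
\Exp W\prod_{s>n}\max\{0,1-\psi(s)\}^r\le\Exp[W\mid\F_t]\le\Exp W\prod_{s>n}(1+\psi(s))^r.
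\]
Summing over the products and letting $T\to\infty$, we obtain the same inequalities for $W=w_i(t+n)$. The case $n=0$ gives the upper bound, since $\e^{r\Psi}\le K$. The case $n=m$ gives $\Exp[w_i(t+m)\mid\F_t]\ge\e^{-2r\Psi}\pi_i$. The lower bound follows because $w_i(t)\ge\delta^mw_i(t+m)$ by~\eqref{eq:cocycle}.

Finally, $\pi_j\ge\Exp[w_i(1)a_{ij}(0)]\ge K^{-1}\pi_i\hat a_{ij}$, so all $\pi_j$ are positive by connectivity.
\end{proof}

\begin{lemma}[Total disagreement]\label{lem:energy}
Let $\En(y)=\sum_{i,j}\pi_i\hat a_{ij}(y_j-y_i)^2$. Then
\[\sum_{s\ge0}\Exp\,\En(x(s))\le\frac{K^4}{\delta}V_\pi(x(0)).\]
\end{lemma}
\begin{proof}
We may assume that $\pi^*x(0)=0$. Set $Q(s)=\sum_iw_i(s)x_i(s)^2$. Then $\Exp Q(0)=V_\pi(x(0))$, and $Q$ is nonincreasing by~\eqref{eq:cocycle} and Jensen's inequality. With $P=\Phi(s+m+1,s)$, we have
\begin{align*}
Q(s)-Q(s+m+1)&=\frac12\sum_iw_i(s+m+1)\sum_{j,l}P_{ij}P_{il}\,(x_j(s)-x_l(s))^2\\
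&\ge\delta^{2m+1}\sum_{i,j}w_i(s+m+1)\,a_{ij}(s+m)\,(x_j(s)-x_i(s))^2.
\end{align*}
Here we kept the terms in which $j$ or $l$ equals $i$, and used $P_{ii}\ge\delta^{m+1}$ and $P_{ij}\ge\delta^ma_{ij}(s+m)$. Condition first on $\F_{s+m+1}$, using Lemma~\ref{lem:harnack}, and then on $\F_s$, using~\eqref{eq:weights}. This gives
\[
\Exp[Q(s)-Q(s+m+1)]\ge\delta^{2m+1}K^{-1}\e^{-2r\Psi}\,\Exp\,\En(x(s))\ge\delta K^{-3}\,\Exp\,\En(x(s)).
\]
The sum over $s$ of the left side is at most $(m+1)\Exp Q(0)$, and $m+1\le\e^{2\Psi}\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We reveal the variables $\theta_k(t)$ one at a time. Let $\F_{t,k}$ be generated by $\F_t$ and $\theta_1(t),\dots,\theta_k(t)$, with $\F_{t,0}=\F_t$. Put $\Delta_{t,k}Y=\Exp[Y\mid\F_{t,k}]-\Exp[Y\mid\F_{t,k-1}]$. By orthogonality of martingale increments,
\begin{equation}\label{eq:mart}
\Var(x_\infty)=\sum_{t\ge0}\sum_k\|\Delta_{t,k}x_\infty\|_2^2.
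\end{equation}
We fix $t$ and $k$ and estimate one term.

\emph{Step 1: interpolation.} Let $(\tilde\theta(u))_{u\ge t}$ be a second continuation of source $k$. That is, given $\F_t$, it has the law of $(\theta_k(u))_{u\ge t}$ and is independent of all the sources. A tilde marks a quantity computed with $\tilde\theta$ in place of $\theta_k$. Define $y(t)=x(t)$ and $y(u+1)=\tilde A(u)y(u)$. Then $y(s)$ has the same law as $x(s)$. For $s\ge t$, set
\[
Z_s=w(s)^*y(s),\qquad Y_s=Z_s-Z_{s+1}=w(s+1)^*\big(\tilde L(s)-L(s)\big)y(s).
\]
We have $Z_t=x_\infty$. The variables $Y_s$ and $Z_s$ do not involve $\theta_k(t),\dots,\theta_k(s-1)$.

\emph{Step 2: loss of memory.} Let $\phi(0)=1$ and $\phi(n)=\min\{1,\psi(n)\}$ for $n\ge1$. We claim that, for $Y\in\{Y_s,Z_s\}$,
\begin{equation}\label{eq:forget}
|\Delta_{t,k}Y|\le\phi(s-t)\,\big(\Exp[\,|Y|\mid\F_{t,k}]+\Exp[\,|Y|\mid\F_{t,k-1}]\big).
\end{equation}
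This is trivial for $s=t$, so let $s>t$. Let $\mathcal H$ be generated by $\F_t$, by $\tilde\theta$, and by all sources other than $k$ at times $u\ge t$. Let $\mathcal H^+$ be generated by $\mathcal H$ and $\theta_k(t)$. Then $Y$ is a function of $\mathcal H$-measurable variables and of $(\theta_k(u))_{u\ge s}$. The laws of this sequence given $\mathcal H$ and given $\mathcal H^+$ have nonnegative densities $f$ and $f^+$, both within $\psi(s-t)$ of $1$. Hence $|f^+-f|\le\phi(s-t)(f^++f)$, and so
\[
\big|\Exp[Y\mid\mathcal H^+]-\Exp[Y\mid\mathcal H]\big|\le\phi(s-t)\big(\Exp[\,|Y|\mid\mathcal H^+]+\Exp[\,|Y|\mid\mathcal H]\big).
\]
Now take conditional expectations given $\F_{t,k}\subset\mathcal H^+$. Since $\theta_k(t)$ is independent of $\mathcal H$ given $\F_{t,k-1}\subset\mathcal H$, the conditioning on $\mathcal H$ becomes a conditioning on $\F_{t,k-1}$. This proves~\eqref{eq:forget}.

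As $|Z_s|\le\max_i|x_i(0)|$, it follows that $\Delta_{t,k}Z_s\to0$ uniformly. Thus
\[\Delta_{t,k}x_\infty=\sum_{s\ge t}\Delta_{t,k}Y_s.\]

\emph{Step 3: size of one term.} Write $a^{[k]}_{ij}=\sum_{S\ni k}a^S_{ij}$. Let $\mathcal G_s$ be generated by $\F_{s+1}$ and $\tilde\theta$; it contains $\F_{t,k}$. Given $\F_{s+1}$, the copy $\tilde\theta$ is independent of $w(s+1)$. Lemma~\ref{lem:harnack} therefore gives
\[
\Exp[\,|Y_s|\mid\mathcal G_s]\le K\sum_{i,j}\pi_i\big(a^{[k]}_{ij}(s)+\tilde a^{[k]}_{ij}(s)\big)\,|y_j(s)-y_i(s)|.
\]
The coefficients $\pi_i(a^{[k]}_{ij}+\tilde a^{[k]}_{ij})$ add up to at most $2\kappa\pi_{\max}$. Given $\F_s$ and $\tilde\theta(t),\dots,\tilde\theta(s-1)$, the vector $y(s)$ is known. Under this conditioning, $a^{[k]}_{ij}(s)$ has mean at most $K\hat a^{[k]}_{ij}$ by~\eqref{eq:weights}, and so has $\tilde a^{[k]}_{ij}(s)$ by symmetry. By the Cauchy--Schwarz inequality,
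\[
\big\|\Exp[\,|Y_s|\mid\mathcal G_s]\big\|_2^2\le4K^3\kappa\,\pi_{\max}\,\eta_k(s)^2,
\]
where
\[
\eta_k(s)^2:=\sum_{i,j}\pi_i\hat a^{[k]}_{ij}\,\Exp(x_j(s)-x_i(s))^2.
\]

\emph{Step 4: summation.} Conditional expectation is a contraction in $L^2$, so Steps 2 and 3 yield
\[
\|\Delta_{t,k}x_\infty\|_2\le4\big(K^3\kappa\,\pi_{\max}\big)^{1/2}\sum_{n\ge0}\phi(n)\,\eta_k(t+n).
\]
We have $(\sum_n\phi(n))^2\le(1+\Psi)^2\le K$ and $\sum_k\eta_k(s)^2\le r\,\Exp\,\En(x(s))$. Young's convolution inequality and~\eqref{eq:mart} now give
\[
\Var(x_\infty)\le16\,r\,\kappa\,K^4\,\pi_{\max}\sum_{s\ge0}\Exp\,\En(x(s)),
\]
and Lemma~\ref{lem:energy} completes the proof.
\end{proof}

\section{Applications and examples}

We measure the error by its worst case over bounded data, and the bias by the distance from $\pi$ to the uniform vector:
\[
\MSE:=\sup_{x(0)\in[0,1]^I}\Exp\big[(x_\infty-\bar x(0))^2\big]\le1,\qquad
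\Bias:=\frac12\sum_i\Big|\pi_i-\frac1N\Big|.
\]
A sequence of systems is \emph{accurate} if $\MSE\to0$ as $N\to\infty$.

\subsection{Criteria for accuracy}

\begin{corollary}[Accuracy criteria]\label{cor:criteria}
The following statements hold.
\begin{enumerate}[(i)]
\item We have $\Bias^2\le\MSE\le\Bias^2+\gamma\pi_{\max}/4$. Hence a sequence of systems with bounded $\gamma$ is accurate if and only if $\Bias\to0$.
\item Let the $x_i(0)$ be i.i.d.\ and independent of the updates, with mean $\mu$ and variance $\sigma^2>0$. Then
\[\sigma^2\pi_{\max}^2\le\Exp[(x_\infty-\mu)^2]\le(1+\gamma)\sigma^2\pi_{\max}.\]
Hence, for bounded $\gamma$, $x_\infty\to\mu$ in mean square if and only if $\pi_{\max}\to0$.
\item If the law of the process $A(\cdot)$ is invariant under a transitive group of permutations of $I$, then $\Exp[(x_\infty-\bar x(0))^2]\le\gamma V(x(0))/N$.
\end{enumerate}
\end{corollary}
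\begin{proof}
The error is $(\pi^*x(0)-\bar x(0))^2+\Var(x_\infty)$. On $[0,1]^I$ the first term has maximum $\Bias^2$, and $V_\pi\le1/4$. Together with $\pi_{\max}\le1/N+\Bias$, this gives~(i). In~(ii) the error equals $\sigma^2\sum_i\Exp w_i(0)^2$. Theorem~\ref{th:main} with $x(0)=\uv_i$ gives $\pi_i^2\le\Exp w_i(0)^2\le\pi_i^2+\gamma\pi_{\max}\pi_i$. In~(iii), symmetry forces $\pi=\1/N$.
\end{proof}

Statement~(ii) extends the wisdom-of-crowds criterion of Golub and Jackson~\cite{GJ} from fixed networks to random networks with memory. We illustrate the corollary with two algorithms.

\begin{example}[Lossy Metropolis Algorithm (LMA)]\label{ex:LMA}
Take a connected undirected graph with degrees $d_i$, a gain $\alpha\in(0,1)$, and a stationary $\{0,1\}$-valued process $\xi$ that has mean $p\in(0,1)$ and satisfies Assumption~\ref{ass}(c). Every ordered pair $(i,j)$ of neighbors has its own independent copy $\xi_{ij}$ of $\xi$, and
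\[
a_{ij}(t)=q_{ij}\,\xi_{ij}(t),\qquad q_{ij}=\frac{\alpha}{\max\{d_i,d_j\}}.
\]
Thus node $i$ uses the value of node $j$ whenever the packet arrives.
\end{example}

For the LMA we can take $r=1$ and $\kappa=b=\alpha$, whatever the degrees. The matrix $\Exp A(0)$ is symmetric, so memoryless losses give an error $O(1/N)$ on every graph~\cite{FH}. By Corollary~\ref{cor:criteria}(iii), the same order holds for every admissible $\xi$ on cycles, tori, hypercubes and all other vertex-transitive graphs.

\begin{example}[Broadcasts with collisions]
On a connected undirected graph of maximum degree $d$, the nodes alternate between transmitting and listening according to independent copies of an irreducible aperiodic two-state Markov chain. A listening node $i$ with exactly one transmitting neighbor $j$ uses $a_{ij}=q\in(0,1)$. All other weights are zero.
\end{example}

Here each row depends nonlinearly on several sources. Assumption~\ref{ass} holds with $r=d+1$, $\kappa=q(d+1)$ and $b=q$. The expected update is not doubly stochastic in general, but Corollary~\ref{cor:criteria} applies.

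\subsection{Weak memory}

It remains to understand $\pi$. For $i\ne j$, define the \emph{flow}
\[F_{ij}:=\Exp[w_i(1)a_{ij}(0)].\]
The next lemma shows that $\pi$ is the stationary law of a Markov chain whose rates are a multiplicative perturbation of the expected weights $\hat a_{ij}$.

\begin{lemma}[Flows]\label{lem:flow}
For all $i\neq j$,
\[
\sum_lF_{il}=\sum_lF_{li},\qquad|F_{ij}-\pi_i\hat a_{ij}|\le\epsilon\,\pi_i\hat a_{ij},\qquad\text{where }\epsilon=4rK^4b\Psi.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:cocycle} and stationarity, $\Exp[w(1)^*L(0)]=0$, which is the first claim. Since $\sum_lF_{il}\le b\pi_i$, this claim and Lemma~\ref{lem:harnack} imply
\begin{equation}\label{eq:absL}
\Exp\big[w(s+1)^*|L(s)|\big]\le2b\,\pi^*,\qquad\pi^*\Exp|L(0)|\le2Kb\,\pi^*.
\end{equation}

For $s\ge1$, let $y_s=\Exp\Phi(s,1)\uv_i\ge0$ and $Z_s=w(s)^*y_s$. Then $Z_1=w_i(1)$, and
\[Y_s:=Z_s-Z_{s+1}=w(s+1)^*\big(y_s-y_{s+1}-L(s)y_s\big).\]
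By~\eqref{eq:weights},
\[|y_s-y_{s+1}|=|\Exp[L(s)\Phi(s,1)\uv_i]|\le K\,(\Exp|L(0)|)\,y_s.\]
By Lemma~\ref{lem:harnack}, $\pi^*y_s\le K\Exp[w(s)^*\Phi(s,1)\uv_i]=K\pi_i$. Combining these bounds with~\eqref{eq:absL}, we get
\[\Exp|Y_s|\le2b(1+K^2)\,\pi^*y_s\le4K^3b\,\pi_i.\]

The variables $Y_s$ and $Z_s$ depend only on the sources at times $u\ge s$. Given $(\theta_k(0))_{k\in S}$, the law of the sources at these times has a density within $(1+\psi(s))^r-1\le rK\psi(s)$ of $1$. Hence $\Cov(a^S_{ij}(0),Z_s)\to0$, and
\[
|\Cov(a^S_{ij}(0),w_i(1))|\le\sum_{s\ge1}rK\psi(s)\,\hat a^S_{ij}\,\Exp|Y_s|\le\epsilon\,\pi_i\hat a^S_{ij}.
\]
Summing over $S$ proves the second claim.
\end{proof}

\begin{theorem}[Weak memory]\label{th:weak}
Suppose that $\1^*\Exp L(0)=0$, and let $\lambda>0$ be the second smallest eigenvalue of $\frac12\Exp[L(0)+L(0)^*]$. Then
\[
\MSE\le\frac{\gamma}{2N}+(4+2\gamma)\frac{b\,\epsilon^2}{\lambda}.
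\]
In particular, $\MSE=O(1/N+\Psi^2/\lambda)$ when $r$, $\kappa$, $1/\delta$ and $\Psi$ are bounded.
\end{theorem}
\begin{proof}
Let $g_i=\sqrt{N\pi_i}>0$. Since $\1^*\Exp L(0)=0$,
\[
\mathcal D:=\frac1N\sum_{i,j}\hat a_{ij}\,g_i(g_i-g_j)=\frac1{2N}\sum_{i,j}\hat a_{ij}(g_i-g_j)^2\ge\lambda V(g).
\]
Using both claims of Lemma~\ref{lem:flow} and the inequality $\log z\le z-1$, we find
\[
0=\sum_{i,j}F_{ij}\log\frac{g_j}{g_i}\le\sum_{i,j}F_{ij}\frac{g_j-g_i}{g_i}\le-\mathcal D+\frac\epsilon N\sum_{i,j}\hat a_{ij}\,g_i\,|g_j-g_i|.
\]
By Cauchy--Schwarz, the last term is at most $\epsilon\sqrt{2b\mathcal D}$. Thus $\mathcal D\le2b\epsilon^2$.

Let $H^2=\frac1N\sum_i(g_i-1)^2$. As $\frac1N\sum_ig_i^2=1$, we have
\[H^2=2(1-\bar g)\le2(1-\bar g^2)=2V(g)\le4b\epsilon^2/\lambda.\]
Moreover, $\Bias=\frac1{2N}\sum_i|g_i-1|(g_i+1)\le H$, and $\pi_{\max}\le(N^{-1/2}+H)^2\le2/N+2H^2$. The result follows from Corollary~\ref{cor:criteria}(i).
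\end{proof}

The theorem also gives a trade-off between speed and accuracy. If all weights are multiplied by $\tau\in(0,1]$, then $b/\lambda$ is unchanged, $\gamma$ does not increase, and $\epsilon$ shrinks by at least the factor $\tau$. So, for bounded local parameters, slowing the algorithm down by a factor $\tau=o(\sqrt\lambda)$ makes it accurate on any sequence of networks.

\subsection{Bursty packet losses}

Unlike the bounds of~\cite{FH}, Theorem~\ref{th:weak} involves a global quantity. We now show that this cannot be avoided. In the setting of Example~\ref{ex:LMA}, let $c(s)=\Cov(\xi(0),\xi(s))$, and note that $|c(s)|\le\psi(s)$.

\begin{theorem}[Memory destroys accuracy]\label{th:collapse}
Suppose that $c(s)\ne0$ for some $s\ge2$, and let $\alpha\in(0,1)$. There is a sequence of trees $T_n$, of bounded degree and with $N\to\infty$, on which the LMA has the following property. For every $\varepsilon>0$ there are sets of nodes $J_n$ with
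\[\sup_n|J_n|<\infty\qquad\text{and}\qquad\sum_{i\in J_n}\pi_i\ge1-\varepsilon.\]
Consequently $\MSE\to1$, and $\pi_{\max}$ is bounded away from zero.
\end{theorem}

The error thus tends to the largest possible value. By Corollary~\ref{cor:criteria}(ii), the algorithm does not even give a consistent estimator for i.i.d.\ data. The theorem covers every irreducible aperiodic two-state Markov channel whose second eigenvalue $\varrho$ is nonzero, since then $c(s)=p(1-p)\varrho^s$.

The proof shows that memory changes the flow along a link by an amount that depends both on the gain of the link and on the node it leaves. These small changes add up along an asymmetric periodic tree. We first isolate the effect of one link.

\begin{lemma}[One link]\label{lem:link}
Fix a link $(i,j)$ of the LMA. Let $\Phi^\circ$ be the product $\Phi$ for the system in which the weight $a_{ij}$ is set to zero, and let
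\[R(s,t)=\Phi^\circ(s,t)_{ii}-\Phi^\circ(s,t)_{ji}\in[-1,1].\]
If $t\ge1$ and $f$ is a function of $\xi_{ij}(0),\dots,\xi_{ij}(t-1)$, then
\begin{align}
\Cov(f,w_i(t))&=-q_{ij}\sum_{s\ge t}\Cov\big(f,\ \xi_{ij}(s)\,w_i(s+1)\,R(s,t)\big),\label{eq:link}\\
|\Cov(f,w_i(t))|&\le q_{ij}\,\Psi\,\pi_i\,\Exp|f|.\label{eq:linkbound}
\end{align}
\end{lemma}
\begin{proof}
If $Y$ is a bounded function of the other links and of $(\xi_{ij}(u))_{u\ge s}$, then Assumption~\ref{ass}(c) gives
\begin{equation}\label{eq:cov}
|\Cov(f,Y)|\le\psi(s-t+1)\,\Exp|f|\,\Exp|Y|.
\end{equation}
Let $Z_s=w(s)^*\Phi^\circ(s,t)\uv_i\in[0,1]$. Then $Z_t=w_i(t)$ and
\[Z_s-Z_{s+1}=-q_{ij}\,\xi_{ij}(s)\,w_i(s+1)\,R(s,t).\]
Inequality~\eqref{eq:cov} applies to $Z_s$ and to $Z_s-Z_{s+1}$. Both claims follow by telescoping.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:collapse}]
\emph{Step 1: the trees.} The power series $\sum_{s\ge1}c(s)z^{s-1}$ converges for $|z|\le1$ and is not constant. We can therefore fix $\nu\in[0,1/2]$ such that
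\[
\chi:=\sum_{s\ge2}c(s)\big[(1-\nu p\alpha)^{s-1}-(1-p\alpha)^{s-1}\big]\ne0.
\]
By dominated convergence,
\[
\omega(D):=\sum_{s\ge1}\Big[\psi(s)\min\{1,s/\sqrt D\}+\min\{\psi(s),\Psi/D\}\Big]\longrightarrow0\quad\text{as }D\to\infty.
\]
The constant $K=(\e/(1-\alpha))^{2\Psi}$ does not depend on the graph. Fix an integer $D$ with
\begin{equation}\label{eq:D}
D\ge\max\{4,3\Psi\},\qquad72K\omega(D)\le|\chi|,
\end{equation}
and write $\omega=\omega(D)$.

The tree $T_n$ is built on a path $h_1,v_1,h_1',h_2,v_2,h_2',\dots,h_n,v_n,h_n'$, which we call its spine. Attach leaves so that every $h_l$ has degree $D$ and every $h_l'$ has degree $2D$. To every $v_l$ attach $\lfloor\nu D\rfloor$ further neighbors, each carrying $D-1$ leaves; then $v_l$ has degree at most $D$. The $l$-th \emph{cell} consists of $h_l,v_l,h_l'$ and the nodes attached to them off the spine, together with their leaves. All gains are at most $1/D$. The spine edges $\{h_l,v_l\}$, $\{v_l,h_l'\}$ and $\{h_l',h_{l+1}\}$ have gains $\alpha/D$, $\alpha/(2D)$ and $\alpha/(2D)$, respectively.

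For each link $(i,j)$, define $\tau_{ij}$ by $F_{ij}=p\,q_{ij}\pi_i(1-q_{ij}\tau_{ij})$. Lemma~\ref{lem:link} with $t=1$ and $f=\xi_{ij}(0)$ gives $|\tau_{ij}|\le\Psi$ and
\[
p\,\pi_i\,\tau_{ij}=\sum_{s\ge1}C_s,\qquad C_s:=\Cov\big(\xi_{ij}(0),\ \xi_{ij}(s)\,w_i(s+1)\,R(s,1)\big).
\]
Summing the first claim of Lemma~\ref{lem:flow} over one side of an edge of the tree shows that $F_{ij}=F_{ji}$. Hence, for all neighbors $i$ and $j$,
\begin{equation}\label{eq:ratio}
\frac{\pi_j}{\pi_i}=\frac{1-q_{ij}\tau_{ij}}{1-q_{ij}\tau_{ji}},\qquad\Big|\log\frac{\pi_j}{\pi_i}\Big|\le\frac{3\Psi}{D}.
\end{equation}

\emph{Step 2: links of the spine.} Let $i$ and $j$ be adjacent spine nodes. Set $z_i=1-\nu p\alpha$ if $i$ is some $v_l$, and $z_i=1-p\alpha$ otherwise. Let $\chi_i=\sum_{s\ge1}c(s)z_i^{s-1}$. We claim that
\begin{equation}\label{eq:tau}
|p\,\tau_{ij}-\chi_i|\le4K\omega.
\end{equation}

Let $A^\circ$ be the update matrix without the link $(i,j)$. The remaining gains at $i$ have a sum within $2/D$ of $(1-z_i)/p$, and the sum of their squares is at most $1/D$. Since the links are independent, $\Exp|A^\circ_{ii}(u)-z_i|\le3/\sqrt D$.

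Next, view $\Phi^\circ(s,1)$ as the transition matrix of a walk with $s-1$ steps. At each step, the walk enters $i$ from another node with probability at most $1/D$. Therefore both $\Phi^\circ(s,1)_{ji}$ and $\Phi^\circ(s,1)_{ii}-\prod_{u=1}^{s-1}A^\circ_{ii}(u)$ lie in $[0,s/D]$. It follows that
\begin{equation}\label{eq:R}
\Exp|R(s,1)-z_i^{s-1}|\le4\min\{1,s/\sqrt D\}.
\end{equation}

Now decompose
\begin{align*}
C_s-\pi_i\,c(s)z_i^{s-1}={}&\Cov\big(\xi_{ij}(0),\ \xi_{ij}(s)\,w_i(s+1)\,(R(s,1)-z_i^{s-1})\big)\\
&+z_i^{s-1}\Cov\big(\xi_{ij}(0),\ \xi_{ij}(s)\,(w_i(s+1)-\pi_i)\big).
\end{align*}
By~\eqref{eq:cov}, Lemma~\ref{lem:harnack} and~\eqref{eq:R}, the first covariance has absolute value at most $4K\pi_i\psi(s)\min\{1,s/\sqrt D\}$. The second has absolute value at most $2\psi(s)\pi_i$, by~\eqref{eq:cov}. It also equals $\Cov(f,w_i(s+1))$ with $f=(\xi_{ij}(0)-p)\xi_{ij}(s)$, so by~\eqref{eq:linkbound} its absolute value is at most $\Psi\pi_i/D$. Summing over $s$ proves~\eqref{eq:tau}.

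\emph{Step 3: accumulation.} We take logarithms in~\eqref{eq:ratio} and use $|\log(1-z)+z|\le z^2$ for $|z|\le1/2$. Since $\Psi/\sqrt D\le\omega$ and $2\Psi\le K$, the quadratic terms are at most $2q_{ij}^2\Psi^2\le q_{ij}K\omega$. With~\eqref{eq:tau}, every spine edge satisfies
\[
\Big|\log\frac{\pi_j}{\pi_i}-\frac{q_{ij}}p(\chi_j-\chi_i)\Big|\le\frac{9K\omega\,q_{ij}}p.
\]
Along the three edges from $h_l$ to $h_{l+1}$, the difference $\chi_j-\chi_i$ takes the values $\chi$, $-\chi$ and $0$. Adding the three estimates and using~\eqref{eq:D}, we obtain
\begin{equation}\label{eq:drift}
\Big|\log\frac{\pi_{h_{l+1}}}{\pi_{h_l}}-\frac{\alpha\chi}{2pD}\Big|\le\frac{18K\omega\alpha}{pD}\le\zeta,\qquad\text{where }\zeta:=\frac{\alpha|\chi|}{4pD}.
\end{equation}
Starting from one end of the spine, the weights $\pi_{h_l}$ therefore decrease by a factor of at least $\e^{\zeta}$ per cell.

Every node of the $l$-th cell is within distance $3$ of $h_l$. By~\eqref{eq:ratio}, its weight is within a factor $\e^{9\Psi/D}$ of $\pi_{h_l}$. The cells have bounded size, so the cells beyond the first $\ell$ from the favored end carry a total weight $O(\e^{-\zeta\ell})$, uniformly in $n$. This provides the sets $J_n$. Finally, $\MSE\ge\Bias^2$, $\Bias\ge1-\varepsilon-|J_n|/N$ and $\pi_{\max}\ge(1-\varepsilon)/|J_n|$.
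\end{proof}

The same trees show that Theorem~\ref{th:weak} has the right order.

\begin{proposition}[Sharpness]\label{prop:sharp}
There are absolute constants $c_0>0$, $n_0$ and $D$ with the following property. For every $\Psi\in(0,6]$, there is a loss process satisfying Assumption~\ref{ass}(c) with this value of $\Psi$ such that the LMA with $\alpha=1/2$ on $T_n$ has
\[\MSE\ge c_0\min\{1,\Psi^2/\lambda\}\qquad\text{for all even }n\ge n_0.\]
For memoryless losses with $p=1/2$ on the same trees, $\MSE\ge c_0/N$.
\end{proposition}
\begin{proof}
Let $\varrho\in(0,1/2]$. Let the even and the odd times of $\xi$ form two independent stationary two-state Markov chains, each with mean $1/2$ and second eigenvalue $\varrho$. Then $\xi$ is stationary, $c(2s)=\varrho^s/4$, and $c$ vanishes at odd lags. We may take $\psi(s)=3\varrho^{\lceil s/2\rceil}$. The sum $\Psi=6\varrho/(1-\varrho)\le12\varrho$ then ranges over $(0,6]$.

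With $\nu=0$ we have $\chi\ge\varrho/16$. Also, $K$ is bounded uniformly in $\varrho$. Since $\psi(s)/\varrho\le6\cdot2^{-\lceil s/2\rceil}$, we have $\omega(D)/\varrho\to0$ uniformly in $\varrho$. Hence a single $D$ satisfies~\eqref{eq:D} for all $\varrho$, and $\zeta\ge\Psi/(768D)$.

For even $n$, match each node of the first $n/2$ cells with its translate by $n/2$ cells. The first and the last cell each have one extra leaf, and we match these two leaves. By~\eqref{eq:ratio} and~\eqref{eq:drift}, the ratio of the weights in each pair is at least
\[\exp(\zeta n/2-18\Psi/D)\ge\exp(\zeta n/4),\]
provided that $n\ge n_0:=72\cdot768$. Thus $\Bias\ge\frac12\tanh(\zeta n/8)$.

On the other hand, Cauchy--Schwarz along paths gives
\[\lambda\ge\frac{\min_{(i,j)}p\,q_{ij}}{N\operatorname{diam}T_n},\]
which is at least a constant times $n^{-2}$. As $\MSE\ge\Bias^2$, the first claim follows.

Without memory, $\bar x(t)$ is a martingale. If $x(0)\in\{0,1\}^I$ is a proper two-coloring of the tree, then
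\[\MSE\ge\Var(\bar x(1))=\frac{p(1-p)}{N^2}\sum_{i,j}q_{ij}^2\ge\frac{c_0}N,\]
after decreasing $c_0$ if necessary.
\end{proof}

\subsection{Harmless memory}

The restriction to lags $s\ge2$ in Theorem~\ref{th:collapse} cannot be removed.

\begin{proposition}[One-step memory]
If $\psi(2)=0$, then the LMA has $\pi=\1/N$ on every graph. Hence $\Exp[(x_\infty-\bar x(0))^2]\le\gamma V(x(0))/N$.
\end{proposition}
\begin{proof}
Fix a link $(i,j)$ and write $q=q_{ij}$. For $t\ge1$, let $f_t=\xi_{ij}(0)\cdots\xi_{ij}(t-1)$, $p_t=\Exp f_t$ and $U_t=\Exp[f_tw_i(t)]$. By~\eqref{eq:cov}, only the term $s=t$ of~\eqref{eq:link} survives, and $R(t,t)=1$. By stationarity, the identity reads
\[U_t=p_t(\pi_i+qU_1)-qU_{t+1}.\]
Iterating, we get $U_1=G\,(\pi_i+qU_1)$, where $G=\sum_{t\ge1}(-q)^{t-1}p_t\in(0,1)$. Therefore
\[F_{ij}=qU_1=\pi_i\,\frac{qG}{1-qG}.\]
The coefficient of $\pi_i$ is positive and depends only on $q_{ij}=q_{ji}$. By Lemma~\ref{lem:flow}, $\pi$ is then stationary for an irreducible chain with symmetric rates, so it is uniform. Theorem~\ref{th:main} gives the error bound.
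\end{proof}

When the channel statistics are known, each receiver can also remove the bias by weighting packets with their inverse probability of arrival.

\begin{example}[Compensated LMA]
Let $\xi$ be a two-state Markov chain whose transition probabilities are all at least $p_0>0$. Let $p_{ij}(t)$ be the probability that $\xi_{ij}(t)=1$ given $\xi_{ij}(t-1)$, and use the weights
\[a_{ij}(t)=q_{ij}\,\xi_{ij}(t)\,\frac{p_0}{p_{ij}(t)}.\]
\end{example}

The pairs $(\xi_{ij}(t-1),\xi_{ij}(t))$ are admissible sources, and $\Exp[a_{ij}(t)\mid\F_t]=p_0q_{ij}$ is symmetric. So $\bar x(t)$ is a martingale and $\pi=\1/N$. By Theorem~\ref{th:main}, the error is at most $\gamma V(x(0))/N$ on every graph. The cost is one bit of memory per link.

\section{Conclusion and perspectives}

Correlations in time act in different ways on the two components of the error. The variance remains a local matter: under summable memory it is of the order of the largest expected weight at most, on any network and whether or not the average is preserved. The bias is global. Its square is at most of order $\Psi^2/\lambda$ when the expected update is doubly stochastic, and this order is attained by a standard algorithm on trees of bounded degree. The guarantee that holds on every topology for memoryless channels is thus lost for every two-state Markov channel with memory. It is recovered by symmetry of the network or by compensation at the receivers, and accuracy is also restored by a sufficiently small gain.

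Some questions remain open. Our constant $\gamma$ is exponential in $\Psi$, and we do not know whether a polynomial dependence holds. Heavy-tailed bursts are not covered by Assumption~\ref{ass}(c). We have not classified the loss processes that are uncorrelated at all lags $s\ge2$ but have higher-order dependence at those lags. Finally, our results concern the first two moments of the consensus value, and its limiting distribution under time-correlated updates is still to be determined.

\end{document}
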